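# Fused Temperley-Lieb K-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reflection equation for the Temperley-Lieb vertex models with $N\ge3$ states and for all their fused descendants, away from roots of unity. Neither regularity nor invertibility is assumed. At fusion level $\ell$, every meromorphic solution is, up to a scalar function, the identity, the fusion of a fundamental $K$-matrix, a constant square-zero matrix of an explicit kind, or, for even $\ell$, a member of an alternating family. The fused solutions have at most $\lfloor N^2/2\rfloor+1$ free parameters, the number known for $\ell=1$. The alternating solutions are regular and have $N^2-3$ free parameters. Generically they cannot be obtained by fusing $N\times N$ $K$-matrices.

## 1 Introduction

An integrable vertex model is specified in the bulk by a solution of the Yang-Baxter equation

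$$R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u),\tag{1.1}$$

and at a boundary by a solution of the reflection equation [1, 2]

$$R(u-v)K_1(u)R(u+v)K_1(v)=K_1(v)R(u+v)K_1(u)R(u-v).\tag{1.2}$$

Both are written in braid form, and $K_1=K\otimes I$. A solution is *regular* if it can be normalized to $K(0)=I$.

For the Temperley-Lieb (TL) models associated with ${\cal U}_q[X_n]$, Lima-Santos [3] found regular solutions with $\lfloor N^2/2\rfloor+1$ free parameters, where $N$ is the number of states. Avan, Kulish and Rollet [4] classified the constant solutions for all rank-one TL projectors. These are matrices obeying a quadratic equation, and they can be Baxterized as in [5]. The same authors treated Hadamard-type representations in [6].

Each TL model is the first member of a hierarchy of fused models [7, 8, 9, 10], labelled by a level $\ell$. For $N=2$ these are the spin-$\ell/2$ XXZ models, whose $K$-matrices have been constructed by fusion [11, 12] and from boundary quantum groups [13]. Inami, Odake and Zhang [14] solved (1.2) completely for $N=\ell=2$, and found that fusion accounts for all solutions at generic anisotropy. We know of no published classification for $N\ge3$ and $\ell\ge2$.

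Here we find all solutions for every $N\ge3$ and every $\ell$. The case $\ell=1$ contains the solutions of [3] and shows that their number of parameters is the largest possible. For odd $\ell$, fusion gives all invertible solutions. For even $\ell$ it does not: there is a further regular family with $N^2-3$ parameters, about twice as many for large $N$.

Our method is to expand $K$ in tensor operators whose coefficients lie in a graded algebra with one quadratic relation. For $N\ge3$ this algebra has strong factorization properties, and these determine the coefficients.

Section 2 describes the models. Section 3 lists the solutions, proves that the list is complete and gives examples. Section 4 contains closing remarks.

## 2 The model

Let $V=\mathbb C^N$ with $N\ge3$. Fix a sign $\kappa$, a vector $\omega\in V\otimes V$ and a form $\beta:V\otimes V\to\mathbb C$ such that $(\beta\otimes I)(I\otimes\omega)=(I\otimes\beta)(\omega\otimes I)=I$. The TL generator and the $R$-matrix are

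$$U=\kappa\,\omega\beta,\qquad {\rm Tr}\,U=2\cosh\eta,\qquad R(u)=I+\xi(u)U,\qquad \xi(u)=\frac{\sinh u}{\sinh(\eta-u)}.\tag{2.1}$$

Then (1.1) holds and $R(u)R(-u)=I$. **We assume throughout that $e^\eta$ is not a root of unity.**

The models of [3] have $U=\sum\alpha_i\alpha_j\,{\rm e}_{ij}\otimes{\rm e}_{i'j'}$, where $i'=N+1-i$ and $\alpha_i\alpha_{i'}=\kappa$. For $q>0$ they satisfy our assumption, since $2\cosh\eta=\sum\alpha_i^2\ge N$.

The matrix $M={\rm Tr}_2\,U$ is invertible. It defines the quantum trace

$$\tau(X)={\rm Tr}(MX),\qquad UX_1U=\tau(X)U.\tag{2.2}$$

We call $X$ *traceless* if $\tau(X)=0$.

Let $W_k\subset V^{\otimes k}$ be the common kernel of $U_1,\dots,U_{k-1}$, and let $p_k$ be the Jones-Wenzl projector onto it. Give the factors of a tensor power of $V$ rapidities $\theta_1,\theta_2,\dots$, and attach $R_i(\theta_{i+1}-\theta_i)$ to the exchange of $\theta_i$ and $\theta_{i+1}$. By (1.1), the product along a reduced word depends only on the permutation. A *bundle* with centre $u$ is the string

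$$u_i=u+\tfrac12(2i-\ell-1)\eta,\qquad i=1,\dots,\ell.\tag{2.3}$$

The permutation taking $(u_\ell,\dots,u_1)$ to $(u_1,\dots,u_\ell)$ gives $p_\ell$. The exchange of two bundles with centres $v,u$ preserves $W_\ell\otimes W_\ell$ and acts there as ${\sf R}(u-v)$, where [7, 15]

$${\sf R}(u)=\sum_{k=0}^{\ell}\rho_k(u)P_k,\qquad \rho_k(u)=\prod_{i=0}^{k-1}\frac{\sinh((\ell-i)\eta+u)}{\sinh((\ell-i)\eta-u)}.\tag{2.4}$$

Here $P_k$ projects onto the summand $W_{2\ell-2k}$. Formula (2.4) is an identity in the TL algebra, so it holds for every $N$.

We shall use the graded algebra

$$G=T(V)/(\omega)=\bigoplus_{k\ge0}G_k,$$

with product denoted by $*$. The quotient map identifies $W_k$ with $G_k$.

Nested copies of $\beta$ identify $V^{\otimes2k}$ with ${\rm End}(V^{\otimes k})$. For $k=1$, the vector $\omega$ becomes $I$, contraction of the two middle factors becomes the matrix product, and $W_2$ becomes the space of traceless matrices. We write $[X]$ for the class of a matrix in $G_2={\rm End}(V)/\mathbb CI$. Similarly, each $Y\in W_{2\ell}$ is an operator on $W_\ell$.

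For $g\in W_k$ and $h\in W_l$, let $g\circ_mh\in W_{k-m}\otimes W_{l-m}$ be obtained by contracting the last $m$ factors of $g$ with the first $m$ factors of $h$. Let $(g,h)_m$ be its class in $G_{k+l-2m}$. In particular $(g,h)_0=g*h$.

Put $t=-\kappa e^\eta$, and let $L_k$ be the simple $U_t(sl_2)$-module of dimension $k+1$. We use the coproduct

$$\Delta E=E\otimes t^H+1\otimes E,\qquad \Delta F=F\otimes1+t^{-H}\otimes F.$$

By Turaev's theorem [16, Theorem 2.1], there is a tensor functor $\cal F$ from finite-dimensional type 1 modules to vector spaces which sends $L_1$, its invariant vector and its invariant form to $V$, $\omega$ and $\beta$. Module maps between tensor powers of $L_1$ are linear combinations of TL diagrams, and ${\cal F}(L_k)=W_k$. This has three consequences.

* The maps $(\cdot,\cdot)_m$ give the Clebsch-Gordan isomorphism $W_k\otimes W_l\simeq\bigoplus_mG_{k+l-2m}$.
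* For any module $L$, we have ${\rm End}\,{\cal F}(L)=\bigoplus_k{\rm End}(L)^{[k]}\otimes G_k$. Here ${\rm End}(L)^{[k]}$ consists of the operators of weight $k$ commuting with $E$, which are the highest weight vectors of the adjoint action. We call $k$ the *degree*.
* Composition and $T\mapsto T_1$ are module maps. Hence $(S\otimes g)_1=S_1\otimes g$, and
$$(S\otimes g)(T\otimes h)=ST\otimes(g*h)+\text{terms of lower degree}.\tag{2.5}$$

The operator ${\sf R}(u)$ has degree zero. We use the same symbol for (2.4) acting on $L_\ell\otimes L_\ell$.

## 3 The reflection matrices

The unknown is a function $K(u)\in{\rm End}(W_\ell)$, meromorphic on a connected open set, which solves (1.2) with $R={\sf R}$.

Given matrices $A_1,\dots,A_\ell$ acting on the first factor of $V^{\otimes\ell}$, put

$$K[A](u)=p_\ell\,T_\ell\cdots T_1\,p_\ell,\qquad T_i=R_{\ell-i}(u_i+u_\ell)\cdots R_1(u_i+u_{i+1})\,A_i.\tag{3.1}$$

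**Theorem.** *Up to multiplication by a scalar function, the non-zero solutions at level $\ell$ are exactly the following.*

**(0)** *The identity.*

**(I)** *The fused solutions: (3.1) with $A_i=X+\mu(u_i)I$, where $X\ne0$ is traceless, $X^2-\zeta X\in\mathbb CI$ for some $\zeta\in\mathbb C$, and*

$$\mu(u)=\frac1{\sinh2u}\Big(\lambda+\zeta\,\frac{\cosh(2u-\eta)}{2\sinh\eta}\Big),\qquad\lambda\in\mathbb C.\tag{3.2}$$

**(II)** *For even $\ell$, the alternating solutions: (3.1) with $A_i=X$ for even $i$ and $A_i=X^{-1}$ for odd $i$, where $X$ is any invertible matrix with*

$$\tau(X)=\tau(X^{-1})=0.\tag{3.3}$$

**(III)** *The null solutions: constant matrices $0\neq Y\in W_{2\ell}$ with $Y\circ_1Y=0$.*

*Family I has at most $\lfloor N^2/2\rfloor+1$ free parameters. Family II has $N^2-3$, and its members satisfy $K(u)K(-u)=I$ and $K(0)=\pm I$. A member of II belongs to I if and only if $X^2\in\mathbb CI$.*

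A null solution squares to zero, so it is never regular. The proof of the theorem occupies Sections 3.1 to 3.5.

### 3.1 The three families

We first recall the fusion argument of [1, 11]. Let $K(u)$ solve (1.2) at level one, where its entries may act on an auxiliary boundary space. Attach $K_1(\theta_1)$ to the sign change $\theta_1\to-\theta_1$. Then (1.2) is the remaining braid relation of the group of signed permutations. So products along reduced words again depend only on the group element.

The involution $(u_1,\dots,u_\ell)\mapsto(-u_\ell,\dots,-u_1)$ gives $T_\ell\cdots T_1$ with $A_i=K_1(u_i)$. This involution commutes with the reversal of the bundle, and the lengths of the two elements add. Hence $T_\ell\cdots T_1$ preserves $W_\ell$. At level $\ell$, the two sides of (1.2) come from two reduced words, of length $3\ell^2+\ell$, for the same signed permutation of $2\ell$ rapidities. They are therefore equal.

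**Family I.** It suffices to check $K(u)=X+\mu(u)I$ at level one. Write $\rho=\rho_1$ and $S(u,v)=K_1(u)R(u+v)K_1(v)$. Since $P_1X_1P_1=0$, the blocks $P_0SP_0$ and $P_1SP_1$ are symmetric in $u,v$. The other two blocks are

$$P_1SP_0=[\zeta+\rho(u+v)\mu(u)+\mu(v)]\,P_1X_1P_0,$$
$$P_0SP_1=[\zeta+\mu(u)+\rho(u+v)\mu(v)]\,P_0X_1P_1.$$

So (1.2) holds if the second bracket equals $\rho(u-v)$ times the first. After clearing denominators, this condition reads

$$2\sinh\eta\,[\mu(u)\sinh2u-\mu(v)\sinh2v]=\zeta\,[\cosh(2u-\eta)-\cosh(2v-\eta)],$$

and (3.2) satisfies it.

**Family II.** Take a two-dimensional boundary space and the constant matrix

$$\mathbb K=\begin{pmatrix}0&X\\X^{-1}&0\end{pmatrix}.$$

Then $\mathbb K_1R(z)\mathbb K_1$ is block diagonal, with blocks $I+\xi(z)X_1^{\pm1}UX_1^{\mp1}$. By (2.2) and (3.3), the product of $U$ and $X_1^{\pm1}UX_1^{\mp1}$ vanishes in either order. These are the relations of a forked TL algebra [17]. Thus both blocks commute with $R(u-v)$, and $\mathbb K$ solves (1.2).

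For even $\ell$ the fusion of $\mathbb K$ is block diagonal, so each block solves (1.2) by itself. The first block is the matrix II. Using the reversed word for $K(-u)$, together with $\mathbb K^2=I$ and $R(z)R(-z)=I$, we get $K(u)K(-u)=I$.

**Family III.** Here $(Y,Y)_m=0$ for all $m\ge1$, so $Y_1{\sf R}(z)Y_1$ has only a component of degree $4\ell$. An operator of weight $4\ell$ on $L_\ell\otimes L_\ell$ maps the lowest weight vector to a multiple of the highest one and kills the other weight vectors. It therefore commutes with every $P_k$, and (1.2) follows.

We also need the leading term of (3.1). This expression is a multilinear TL map of the $A_i$, so its component of degree $2\ell$ is

$$\Phi(u)\,E^\ell\otimes[A_\ell]*\cdots*[A_1],\qquad\Phi(u)=C\prod_{i<j}\xi(u_i+u_j),\quad C\ne0.\tag{3.4}$$

To compute $\Phi$, set every $A_i=E$ in $L_1^{\otimes\ell}$ and take the matrix element from all spins down to all spins up. The last site is touched only by $T_1$, so $T_1$ must carry its raised spin to that site. This has amplitude proportional to $\prod_{j>1}\xi(u_1+u_j)$. The same argument applies successively to $T_2,T_3,\dots$.

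### 3.2 The algebra of coefficients

The algebra $G$ is known to be a domain [18]. The factorization properties below are of the kind studied in Cohn's theory of $n$-firs [19]; we prove them directly. All elements are homogeneous.

Write $\omega=\sum_iy_i\otimes x_i$. For $k,l\ge1$, the kernel of the product $G_k\otimes G_l\to G_{k+l}$ is the image of

$$\iota:G_{k-1}\otimes G_{l-1}\to G_k\otimes G_l,\qquad \iota(g\otimes h)=\sum_i(g*y_i)\otimes(x_i*h).$$

**Lemma 1.**

(a) *If $\sigma$ has rank $r\ge1$, then $\iota(\sigma)$ has rank at least $N+(N-2)(r-1)$. In particular, a product of non-zero elements of $G$ is non-zero.*

(b) *If $g*h=g'*h'\ne0$ and $\deg g\ge\deg g'$, then $g\in g'*G$. The mirror statement also holds.*

(c) *If $g,h\ne0$ and $g*h=\nu\,h*g$ with $\nu\in\mathbb C$, then $\nu=1$. Moreover $g$ and $h$ are multiples of powers of one element of degree $\gcd(\deg g,\deg h)$.*

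*Proof.* (a) We claim that, for a subspace $S\subset G_k$ of dimension $r\ge1$, the kernel of $S\otimes V\to G_{k+1}$ has dimension at most $r-1$. This is clear for $k=0$. For $k\ge1$, the kernel consists of the tensors $\sum(g*y_i)\otimes x_i$ with $g$ in

$$S_0=\{g\in G_{k-1}:g*V\subset S\}.$$

If $r_0=\dim S_0\ge1$, induction on $k$ gives $r\ge\dim(S_0*V)\ge Nr_0-(r_0-1)>r_0$. This proves the claim. Its mirror image holds as well.

Let $S,S'$ be the left and right supports of $\sigma$. Then $\iota(\sigma)$ is the image of a tensor of rank $Nr$ in $(S\otimes V)\otimes(V\otimes S')$ under two maps whose kernels have dimension at most $r-1$. Its rank is thus at least $Nr-2(r-1)$.

(b) We may assume that $g'$ and $h$ have positive degree. Put $Q=G/(g'*G)$. For $S\subset Q_k$ of dimension $r\geq1$, the kernel of $S\otimes V\to Q_{k+1}$ has dimension at most $r$. Indeed, if $k<\deg g'$, then $Q_k=G_k$, and the kernel exceeds the one in (a) by at most one dimension. If $k\ge\deg g'$, the kernel is again parametrized by $S_0$, and induction gives $r\ge Nr_0-r_0\ge r_0$.

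Write $h'=\sum_sg_s*h_s$ with $\deg h_s=\deg h$. Then $g\otimes h-\sum_s(g'*g_s)\otimes h_s=\iota(\sigma)$ for some $\sigma$. Reducing the first factor to $Q$ gives $\bar g\otimes h=\iota(\bar\sigma)$. If $\bar g\ne0$, then $\bar\sigma$ has some rank $r\ge1$. The right side then has rank at least $Nr-r-(r-1)\ge2$, a contradiction.

(c) Suppose $\deg g\ge\deg h>0$. By (b), $g=h*g'$. Cancelling $h$ gives $g'*h=\nu\,h*g'$. Now apply the Euclidean algorithm. ∎

If $D\ne0$ commutes with $Y\ne0$ and $\deg D\le\deg Y$, then $D$ is a left factor of $Y$ by (b). Again by (b), such a $D$ is unique up to a scalar in each degree.

**Lemma 2.**

(a) *Let $Y=X^{*\ell}$ with $X\ne0$ traceless. If $(Y,Y)_1\in\mathbb C\,X^{*(2\ell-1)}$, then $[X^2]\in\mathbb CX$.*

(b) *Let $\ell$ be even and $Y=(X*Z)^{*\ell/2}$, with $X,Z$ traceless and linearly independent. If $(Y,Y)_1=0$, then either $Z\in\mathbb CX^{-1}$ with $X$ invertible, or $Y\circ_1Y=0$.*

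*Proof.* Consider the non-zero map $g\otimes h\mapsto(p_{2\ell}g,p_{2\ell}h)_1$ on $V^{\otimes4\ell}$. Diagrams containing $\omega$ vanish in $G$, so this map has the form $\sum_a\gamma_a\beta_a$, where $\beta_a$ contracts the factors $a,a+1$. It kills an insertion of $\omega$ at the factors $a,a+1$ whenever $a\ne2\ell$. Hence

$$\gamma_{a-1}-(t+t^{-1})\gamma_a+\gamma_{a+1}=0\quad(a\ne2\ell),\qquad\gamma_0=\gamma_{4\ell}=0.$$

So $\gamma_a$ is proportional to the quantum integer $[\min(a,4\ell-a)]_t$, and none of these coefficients vanishes for $0<a<4\ell$. For $Y=X^{(1)}*\cdots*X^{(\ell)}$ with traceless factors, and with $X^{(\ell+i)}=X^{(i)}$, we obtain

$$(Y,Y)_1=\sum_{i=1}^{2\ell-1}\gamma_{2i}\,X^{(1)}*\cdots*[X^{(i)}X^{(i+1)}]*\cdots*X^{(2\ell)}.\tag{3.5}$$

(a) All terms of (3.5) except the first begin with $X$. Lemma 1(b) gives $[X^2]\in\mathbb CX$.

(b) The same argument gives $[XZ]\in\mathbb CX$. Applied to the last term, it gives $[XZ]\in\mathbb CZ$. So $[XZ]=0$, and all terms with odd $i$ vanish. Cancel $X$ on the left and $Z$ on the right, and repeat the argument to get $[ZX]=0$.

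Thus $XZ$ and $ZX$ are scalar matrices. If they are non-zero, $Z\in\mathbb CX^{-1}$. Otherwise both vanish. Then the tensor $X\otimes Z\otimes\cdots\otimes X\otimes Z$ already lies in $W_{2\ell}$ and equals $Y$, and $Y\circ_1Y=0$. ∎

**Lemma 3.** *Let $Y\in W_{2\ell}$ satisfy $(Y,Y)_1=0$ and $Y\circ_1Y\ne0$. Then $(Y,Y)_2\ne0$, and $Y=g*Z$ for some $g\in G_{2\ell-2}$ and $Z\in G_2$.*

*Proof.* Write $Y=\sum_{i=1}^NY_i\otimes x_i$. The tensor $Y\circ_1Y$ has its left support in the span of the $Y_i$, so its rank is at most $N$. It lies in the kernel of the product. By Lemma 1(a), it equals $\iota(g\otimes h)$ for some $g,h\ne0$, and it has rank exactly $N$. Hence the $Y_i$ span $g*V$, and $Y=g*Z$.

The map $\iota$ is an injective TL map. By Schur's lemma, $(\cdot,\cdot)_1\circ\iota$ is a non-zero multiple of the product. So $(Y,Y)_2$ is a non-zero multiple of $g*h\ne0$. ∎

### 3.3 The reduced equations

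Let $e_i=E^ie_0$, $0\le i\le\ell$, be the basis of $L_\ell$ built on the lowest weight vector, and put ${\bf e}=e_0\otimes e_0$. Note that ${\sf R}(u){\bf e}={\bf e}$. Every $K(u)$ has a unique expansion

$$K(u)=\sum_{j=0}^\ell E^j\otimes k_j(u),\qquad k_j(u)\in G_{2j}.\tag{3.6}$$

The vector $e_\ell\otimes e_0$ generates $L_\ell\otimes L_\ell$, so no $P_k$ kills it. Applying powers of $\Delta E$ or $\Delta F$ gives

$$P_k(e_\ell\otimes e_j)\ne0\quad(k\le\ell-j),\qquad P_k(e_j\otimes e_0)\ne0\quad(k\le j).\tag{3.7}$$

The functions $\rho_k$ are linearly independent, since each has a pole which the previous ones lack. Hence the values ${\sf R}(z)$ span all TL operators on $L_\ell\otimes L_\ell$. By (3.7), the vectors ${\sf R}(z)(e_j\otimes e_0)$ then span their whole weight space. In particular, the coefficient $r_j(z)$ of $e_0\otimes e_j$ in ${\sf R}(z)(e_j\otimes e_0)$ is not identically zero.

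**Lemma 4.** *A solution which is not a scalar function has $k_\ell(u)=f(u)Y$, with $f\not\equiv0$ and a constant $Y\ne0$.*

*Proof.* Let $j>0$ be maximal with $k_j\not\equiv0$. Take the component of degree $4j$ of (1.2) and apply it to $\bf e$. With $\psi(z)=E_1^j{\sf R}(z)E_1^j{\bf e}$, this gives

$${\sf R}(u-v)\psi(u+v)\otimes\big(k_j(u)*k_j(v)\big)=\psi(u+v)\otimes\big(k_j(v)*k_j(u)\big).$$

The coefficient of $e_j\otimes e_j$ in $\psi$ is $r_j\not\equiv0$. By Lemma 1(c), $k_j(u)$ and $k_j(v)$ are proportional. So ${\sf R}(w)\psi(z)=\psi(z)$ for independent $w,z$.

It follows that $\psi=P_0\psi$ is a non-zero multiple of $(\Delta E)^{2j}{\bf e}$. If $j<\ell$, the latter vector contains $e_{j-1}\otimes e_{j+1}$ with non-zero coefficient. This is impossible for a vector in the image of $E_1^j$. ∎

From now on we divide by $f$, so that $k_\ell=Y$. We call such a solution *normalized*.

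Fix $0\le j<\ell$ and put $m=\ell-j$. The component of degree $2\ell+2j$ of $(E^\ell\otimes Y)_1{\sf R}(z)(E^\ell\otimes Y)_1$ has the form $\Gamma(z)\otimes(Y,Y)_m$. Here $\Gamma(z)$ is linear in ${\sf R}(z)$ and independent of $Y$. Define

$$a(z)=E_1^\ell{\sf R}(z)E_1^j{\bf e},\qquad b(z)=E_1^j{\sf R}(z)E_1^\ell{\bf e},\qquad c(z)=\Gamma(z){\bf e}.$$

These vectors have weight $2j$. That weight space meets the image of $P_k$ in a line for each $0\le k\le m$. Let $a_k,b_k,c_k$ be the corresponding scalar components.

**Lemma 5.** *We have $a_k\not\equiv0$ for $0\le k\le m$, and $c_m\not\equiv0$. At $z=\eta$, the function $b_m$ has a simple pole, while $a_m$ and $c_m$ are regular.*

*Proof.* The first claim follows from $a(z)=r_j(z)\,e_\ell\otimes e_j$ and (3.7).

For the second, it suffices to replace ${\sf R}(z)$ by one TL operator for which $c_m\ne0$. Let $\Pi=p_\ell\otimes p_\ell$. Take the diagram $C_j$ with $j$ nested cups and caps between the two bundles, multiplied by $\Pi$ on both sides. Following the lines gives

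$$Y_1C_jY_1=\Pi\,\big((Y\circ_mY)\otimes I^{\otimes m}\big)\,\Pi,$$

where $Y\circ_mY$ acts on the first $\ell+j$ factors. The top component of $Y\circ_mY$ is $(Y,Y)_m$ times the operator raising these $\ell+j$ spins from all down to all up. So $c$ becomes a non-zero multiple of $e_\ell\otimes e_j$, and (3.7) applies.

At $z=\eta$, the operator ${\sf R}$ has a simple pole. Its residue is proportional to $P_\ell$, the projector onto the invariant vector $\chi$. The map $T\mapsto T_1\chi$ is a module isomorphism ${\rm End}(L_\ell)\to L_\ell\otimes L_\ell$. The three residues are as follows.

* That of $a$ vanishes, because $P_\ell(e_j\otimes e_0)=0$ for $j<\ell$.
* That of $b$ is a non-zero multiple of $E_1^j\chi$. This is a highest weight vector of weight $2j$, so it lies in the image of $P_m$.
* That of $c$ is a combination of vectors $T_1\chi$ with $T\in L_{2\ell}\subset{\rm End}(L_\ell)$, so it lies in the image of $P_0$. ∎

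For a meromorphic function $d(u)\in G_{2j}$ and a constant $\Omega\in G_{2\ell+2j}$, consider the equations

$$\rho_k(u-v)\Lambda_k(u,v)=\Lambda_k(v,u),\qquad 0\le k\le m,\tag{3.8}$$

$$\Lambda_k(u,v)=b_k(u+v)\,d(u)*Y+a_k(u+v)\,Y*d(v)+c_k(u+v)\,\Omega.$$

They arise by taking the component of degree $2\ell+2j$ of (1.2) and applying it to $\bf e$. By (2.5), this happens in two situations.

**(A)** If a normalized solution has $k_i=0$ for $j<i<\ell$, then (3.8) holds with $d=k_j$ and $\Omega=(Y,Y)_m$.

**(B)** If two normalized solutions have $k_i=k_i'$ for all $i>j$, then (3.8) holds with $d=k_j-k_j'$ and $\Omega=0$.

**Lemma 6.** *Suppose that (3.8) holds, with $Y\ne0$.*

(a) *Either $d=0$ and $\Omega=0$, or $d(u)=\phi(u)D$, where $\phi$ is not constant, $D\ne0$ commutes with $Y$, and $\Omega\in\mathbb C\,D*Y$.*

(b) *If $\Omega=0$ and $d\ne0$, then $m=1$, and $d$ is determined by $Y$ up to a constant factor.*

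*Proof.* (a) The equation with $k=0$ reads

$$b_0\,\big(d(u)-d(v)\big)*Y=a_0\,Y*\big(d(u)-d(v)\big).$$

By Lemma 1(c), all differences $d(u)-d(v)$ commute with $Y$. They are therefore multiples of one element $D$, and $d(u)=d_0+\phi(u)D$. If $d$ is constant, we take $D=0$.

Now read the equation with $k=m$ modulo $\mathbb C\,D*Y$. Since $\rho_m\not\equiv1$, it gives

$$b_m(z)\,d_0*Y+a_m(z)\,Y*d_0+c_m(z)\,\Omega\in\mathbb C\,D*Y.$$

This relation extends to all $z$ by analytic continuation. Its residue at $z=\eta$ gives $d_0\in\mathbb CD$. Since $c_m\not\equiv0$, we then get $\Omega\in\mathbb C\,D*Y$. Absorbing $d_0$ into $\phi$ proves (a).

(b) Put $w=u-v$ and $z=u+v$. With $d=\phi D$, equation (3.8) becomes

$$\frac{\rho_k(w)-1}{\rho_k(w)+1}\,(a_k+b_k)(z)=(a_k-b_k)(z)\,\frac{\phi(u)-\phi(v)}{\phi(u)+\phi(v)}.\tag{3.9}$$

Let $k\ge1$. If one of $a_k\pm b_k$ vanished identically, so would the other, contradicting $a_k\not\equiv0$. For $k=1$, equation (3.9) therefore determines $\phi(u)/\phi(v)$. This proves the uniqueness statement.

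Suppose $m\ge2$. Dividing the equations for $k=2$ and $k=1$ shows that

$$\frac{\rho_2(w)-1}{\rho_2(w)+1}\cdot\frac{\rho_1(w)+1}{\rho_1(w)-1}$$

depends only on $z$, and so is constant. At $w=\ell\eta$, both $\rho_1$ and $\rho_2$ have poles, and this expression equals $1$. At $w=(\ell-1)\eta$, only $\rho_2$ has a pole, and it differs from $1$. This is a contradiction. ∎

### 3.4 Completeness

Let $K$ be a normalized solution with $k_\ell=Y$. Situation (B) and Lemma 6(b) give the following uniqueness property:

> A normalized solution is determined by $Y$ and $k_{\ell-1}$. For fixed $Y$, the possible functions $k_{\ell-1}$ lie on one affine line.

Situation (A) always applies with $m=1$. We distinguish two cases.

**Case 1: $Y=X^{*\ell}$ for some traceless $X$.** The elements of degree $2\ell-2$ commuting with $Y$ are the multiples of $X^{*(\ell-1)}$. Lemma 6(a) thus gives $(Y,Y)_1\in\mathbb C\,X^{*(2\ell-1)}$. By Lemma 2(a), $X^2-\zeta X\in\mathbb CI$ for some $\zeta$.

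So the solutions I exist for this $X$. After division by $\Phi$, they have $k_\ell=Y$ by (3.4). Their coefficient $k_{\ell-1}$ is affine in $\lambda$, because terms of (3.1) with two or more factors $\mu$ have degree at most $2\ell-4$.

This coefficient does depend on $\lambda$. Otherwise uniqueness would make the whole solution independent of $\lambda$, whereas its leading term in $\lambda$ is $\lambda^\ell I/\prod_i\sinh2u_i$. The solutions I therefore fill the affine line, and $K$ is one of them.

**Case 2: $Y$ is not such a power.** Then $\ell\ge2$. By Lemma 1(c), no non-zero element of degree $2\ell-2$ commutes with $Y$. Lemma 6(a) gives $k_{\ell-1}=0$ and $(Y,Y)_1=0$. In particular, $K$ is the only normalized solution with this $Y$. If $Y\circ_1Y=0$, it must be the solution III.

Suppose $Y\circ_1Y\ne0$. By Lemma 3, $(Y,Y)_2\ne0$ and $Y=g*Z$ with $Z\in G_2$. Situation (A) now applies with $m=2$. By Lemma 6(a), $Y$ commutes with a non-zero element of degree $2\ell-4$. By Lemma 1(c), $Y$ is a power of an element of degree $\gcd(2\ell,2\ell-4)$.

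In Case 2 this degree cannot be $2$. So $\ell$ is even and $Y=\Xi^{*\ell/2}$ with $\Xi\in G_4$. Since $Y=g*Z$, Lemma 1(b) gives $\Xi=X*Z$ with $X\in G_2$. We represent $X$ and $Z$ by traceless matrices. They are linearly independent, as $Y$ is not an $\ell$-th power.

Lemma 2(b) now gives $Z\in\mathbb CX^{-1}$, so (3.3) holds. By (3.4), the solution II for this $X$ has leading coefficient proportional to $Y$. By uniqueness, $K$ is proportional to it. The list is therefore complete.

### 3.5 Regularity and free parameters

We first show that if a normalized solution has a pole at $u=0$, its leading Laurent coefficient is a scalar matrix. Let $E^j\otimes D$ be the highest component of this coefficient. Then $j<\ell$, since $k_\ell$ is constant. Take the leading term of (1.2) at $v=0$. In degree $2\ell+2j$ it gives

$$\rho_m(u)a_m(u)\,Y*D=b_m(u)\,D*Y,\qquad m=\ell-j.$$

By Lemma 5, $\rho_m$ must have a pole at $u=\eta$. Hence $m=\ell$ and $j=0$, as claimed.

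Now let $K$ be of type II. At $u=0$, the product (3.4) has $\ell/2$ factors with a zero, namely those with $i+j=\ell+1$. It has $\ell/2-1$ factors with a pole, namely those with $i+j=\ell+2$. So $\Phi$ has a simple zero.

Since $K(u)K(-u)=I$, the normalized solution $K/\Phi$ must have a pole at $u=0$. Its leading coefficient is scalar, so the same identity forces the pole to be simple and gives $K(0)=\pm I$.

By Lemma 1(b), the element $(X*X^{-1})^{*\ell/2}$ determines $X$ up to a scalar. It is an $\ell$-th power only if $X^{-1}\in\mathbb CX$. In that case $K$ is of type I, with $\zeta=\lambda=0$. This proves the last statement of the theorem, and shows that family II is parametrized faithfully by the subvariety (3.3) of $PGL_N$.

The equation $\tau(X)=0$ defines an irreducible variety of dimension $N^2-2$ in $PGL_N$. It remains to see that $\tau(X^{-1})=0$ cuts out a non-empty proper subset.

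Take $M$ triangular, with diagonal entries $m_i\ne0$, and take $X={\rm diag}(s_1,\dots,s_N)$. Choose $s_3,\dots,s_N$ such that $\Sigma=\sum_{i\ge3}m_is_i$ and $\Sigma'=\sum_{i\ge3}m_i/s_i$ are non-zero. As a function of $s_1/s_2$, the product

$$(m_1s_1+m_2s_2)(m_1/s_1+m_2/s_2)$$

takes every complex value. Choose a non-zero value, and rescale $(s_1,s_2)$ so that the first factor is $-\Sigma$. Then $\tau(X)=0$, and $\tau(X^{-1})=0$ exactly when the chosen value is $\Sigma\Sigma'$. So family II has pure dimension $N^2-3$.

In family I, the matrix $X$ is the traceless part of a multiple of a projector, or of a square-zero matrix, of some rank $r$. Up to scale, these depend on $2r(N-r)$ and $2r(N-r)-1$ parameters respectively. Together with $\lambda$, this gives at most $\lfloor N^2/2\rfloor+1$ parameters. The theorem is proved. ∎

### 3.6 The level one and level two K-matrices

For $\ell=1$, family III lies inside family I. Every non-scalar solution is thus proportional to

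$$K(u)=\sinh(2u)\,X+\Big(\lambda+\zeta\,\frac{\cosh(2u-\eta)}{2\sinh\eta}\Big)I,$$

which is the Baxterized form found in [4]. Projectors of rank $\lfloor N/2\rfloor$ give $2n^2+1$ parameters for $N=2n$, and $2n^2+2n+1$ for $N=2n+1$, as in [3]. The $D_n^{(1)}$ projector acts on $N=2n$ states and belongs to the first case; the larger count quoted for it in [3] comes from taking $N=2n+1$.

For $\ell=2$, the space $W_2$ has dimension $N^2-1$, and the alternating solution is

$$K(u)=I+\frac{\sinh2u}{\sinh(\eta-2u)}\,X_1UX_1^{-1}\Big|_{W_2}.\tag{3.10}$$

The corresponding boundary term of the Hamiltonian is the rank-one operator $\frac12K'(0)=X_1UX_1^{-1}/\sinh\eta$.

In the models of [3] the matrix $M$ is diagonal, so (3.3) holds when $X$ is the cyclic shift of the $N$ basis vectors. Its square is not scalar, and (3.10) is then an explicit regular solution which is not the fusion of any $N\times N$ solution. For $q>0$ its boundary term is Hermitian.

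For $N=3,4,5,6$, the largest fused families have $5,9,13,19$ parameters, while the alternating family has $6,13,22,33$. For $N=2$, the conditions (3.3) force $X^2$ to be scalar, which explains why no separate family of this kind appears in [14].

## 4 Conclusion

We have determined all meromorphic $K$-matrices of the rank-one TL vertex models with $N\ge3$, at every fusion level, when $e^\eta$ is not a root of unity. The answer depends on the parity of $\ell$. At odd levels, every invertible solution is fused from level one. At even levels, a two-state boundary produces additional $c$-number solutions, and the largest number of parameters of a regular solution rises from $\lfloor N^2/2\rfloor+1$ to $N^2-3$.

The proof uses $N\ge3$ in Lemma 1 and uses semisimplicity throughout, so it does not cover $N=2$ or roots of unity. It also leaves open the classification for staggered bundles, whose rapidities do not form a single string. A natural next step is the Bethe ansatz for the open chains with the boundary (3.10).

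## References

[1] I. V. Cherednik, Theor. Math. Phys. **61** (1984) 977.

[2] E. K. Sklyanin, J. Phys. A **21** (1988) 2375.

[3] A. Lima-Santos, *Temperley-Lieb K-matrices*, arXiv:1101.0540; see also arXiv:1011.2891.

[4] J. Avan, P. P. Kulish and G. Rollet, *Reflection K-matrices related to Temperley-Lieb R-matrices*, arXiv:1012.3012.

[5] D. Levy and P. Martin, J. Phys. A **27** (1994) L521.

[6] J. Avan, P. P. Kulish and G. Rollet, *Reflection matrices from Hadamard-type Temperley-Lieb R-matrices*, arXiv:1307.7608.

[7] P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. **5** (1981) 393.

[8] W. M. Koo and H. Saleur, *Fused Potts models*, Int. J. Mod. Phys. A **8** (1993) 5165.

[9] P. Zinn-Justin, *Combinatorial point for higher spin loop models*, arXiv:math-ph/0603018.

[10] M. de Leeuw, T. Franzini, A. Holguin and V. Posch, *Temperley-Lieb and Fusion*, arXiv:2612.02611.

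[11] L. Mezincescu, R. I. Nepomechie and V. Rittenberg, Phys. Lett. A **147** (1990) 70.

[12] G. Lemarthe, P. Baseilhac and A. M. Gainutdinov, *Fused K-operators and the q-Onsager algebra*, arXiv:2301.00781.

[13] G. W. Delius and R. I. Nepomechie, J. Phys. A **35** (2002) L341.

[14] T. Inami, S. Odake and Y.-Z. Zhang, *Reflection K-matrices of the 19-vertex model and XXZ spin-1 chain with general boundary terms*, arXiv:hep-th/9601049.

[15] M. Jimbo, Lett. Math. Phys. **10** (1985) 63.

[16] P. Etingof and V. Ostrik, *Module categories over representations of $SL_q(2)$ and graphs*, arXiv:math/0302130.

[17] P. Grossman, *Forked Temperley-Lieb algebras and intermediate subfactors*, J. Funct. Anal. **247** (2007) 477.

[18] J. J. Zhang, *Non-Noetherian regular rings of dimension 2*, Proc. Amer. Math. Soc. **126** (1998) 1645.

[19] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
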